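\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}

\newcommand\ten{\otimes}
\newcommand\co{\colon\thinspace}
\newcommand\one{\mathbf{1}}
\newcommand\eps{\epsilon}
\renewcommand\H{\mathrm{H}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\HHom{\underline{\mathrm{Hom}}}
\newcommand\EEnd{\underline{\mathrm{End}}}
\newcommand\Fun{\mathrm{Fun}}
\newcommand\Mod{\mathrm{Mod}}
\newcommand\Rep{\mathrm{Rep}}
\newcommand\Vect{\mathrm{Vect}}
\newcommand\Shv{\mathrm{Shv}}
\newcommand\QLisse{\mathrm{QLisse}}
\newcommand\IndLisse{\mathrm{IndLisse}}
\newcommand\id{\mathrm{id}}
\newcommand\cA{\mathcal{A}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cF{\mathcal{F}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\tQ{\widetilde{\mathcal{Q}}}
\newcommand\tom{\tilde{\omega}}
\newcommand\bP{\mathbb{P}}
\newcommand\m{\mathfrak{m}}

\newtheorem{theorem}{Theorem}[section]
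\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We apply Tannaka duality for dg categories to the category $\QLisse(X)$ of quasi-lisse sheaves on a smooth variety, in the Betti, de Rham and $\ell$-adic settings. The relevant invariant is the cohomology of $X$ with coefficients in the ring of functions on its Tannakian fundamental group. When this is finite-dimensional, $\QLisse(X)$ is dualisable, and for proper $X$ it is self-dual under the Verdier pairing. For surfaces, finite-dimensionality is also necessary. In particular, $\QLisse(X)$ is not dualisable for the blow-up of an abelian surface at a point. The self-duality proved for curves by Arinkin, Gaitsgory, Kazhdan, Raskin, Rozenblyum and Varshavsky thus fails in every higher dimension.
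\end{abstract}

\title{Tannakian coalgebras and duality for quasi-lisse sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Verdier duality identifies the dg category $\Shv(X)$ of ind-constructible sheaves on a variety with its own dual. For smooth $X$, the theory of local systems with restricted variation \cite{AGK1} is built on the full subcategory $\QLisse(X)$ of complexes whose cohomology sheaves are unions of finite rank local systems. This is the left completion of the category $\IndLisse(X)$ generated by local systems. It is called \emph{duality-adapted} if the Verdier pairing restricts to a self-duality on it (\cite[Definition E.4.2]{AGK1}; see also \cite[\S A.5]{AGK2}).

That property is established in \cite[\S E.4]{AGK1} whenever the completion changes nothing, and for all curves, with $\bP^1$ handled by Koszul duality. The general case is left open there. As far as we know, it has not even been decided whether $\QLisse(X)$ is always dualisable.

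Here we answer both questions in the negative in every dimension greater than $1$, and determine exactly what happens for surfaces. Let $G$ be the Tannakian group of the category of local systems on $X$. Regard its ring of functions $O(G)$ as an ind-local system, and set
\[
 E:= \mathbf{R}\Gamma(X,O(G)).
\]
This is the cochain algebra of a Tannakian universal cover of $X$. Corollary \ref{surfacecor} says that for a smooth proper surface,
\[
 \QLisse(X) \text{ is duality-adapted} \iff \QLisse(X) \text{ is dualisable} \iff \dim \H^*E<\infty.
\]
These conditions fail for the blow-up of an abelian surface at a point (Corollary \ref{blowupcor}). Smooth ample divisors in complex abelian varieties give counterexamples with ample canonical bundle in every dimension $\ge 2$ (Example \ref{ampleex}).

In arbitrary dimension, Theorem \ref{mainthm} shows that $\QLisse(X)$ is dualisable whenever $\H^*E$ is finite-dimensional. It is then duality-adapted if and only if $\H^*E$ satisfies Poincar\'e duality, which is automatic for proper $X$ (Corollary \ref{propercor}). The theorem also shows that $\IndLisse(X)=\QLisse(X)$ only when $X$ is a categorical $K(\pi,1)$. For categorical $K(\pi,1)$s the equality is proved in \cite{AGK1}, so that criterion is sharp.

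The method comes from Pridham's Tannaka duality \cite{Pri}. He associates to a dg category $\cA$ with a fibre functor $\omega$ the dg coalgebra $C=\omega^{\vee}\ten^{\mathbf{L}}_{\cA}\omega$, together with a tilting module resolving $\omega$. The key to his reconstruction theorem is to exhaust the tilting module by compact pieces, and to compute with their preduals. Our observation is that after left completion the same role is played by pieces which are only finite in each degree. Dualisability then forces a single such piece to kill all the high-degree cohomology of a given one. When $C$ is finite-dimensional in each degree, the whole tilting module will do this. For the remaining surfaces, a dimension count shows that no piece can.

There are parallels in the homotopy category of projective modules over a ring. J{\o}rgensen \cite{Jor} obtains compact generators there by dualising resolutions, and Neeman \cite[\S 7]{Nee1} shows that compact generation can fail for a non-coherent ring. The comparison of sums and products of shifts which detects our obstruction is familiar from \cite{Nee2}. It also underlies the failure of compact generation for certain stacks in positive characteristic \cite{HNR}. Our coefficients, by contrast, have characteristic $0$, and our categories have compact unit and finite cohomological dimension.

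Section \ref{tannsn} sets up the categories involved and reduces everything to the case $G=1$, using Mathew's notion of a descendable algebra \cite{Mat}. Section \ref{tiltsn} studies the tilting module and the preduals of its pieces. Section \ref{dualsn} proves the main theorem and applies it to varieties. The appendix contains a computation with minimal models.

Our obstruction needs the infinite-dimensional part of $\H^*E$ to lie within distance $1$ of a single degree in which it occurs. This is automatic for surfaces and affine threefolds. We do not know whether finite-dimensionality of $\H^*E$ is necessary for dualisability in all dimensions.

\subsection*{Notational conventions}

The coefficient field $k$ is algebraically closed of characteristic $0$. As in \cite[Ch.~1]{GR}, a dg category is a presentable stable $k$-linear $\infty$-category, and dualisability refers to the Lurie tensor product. We write $\Vect$ for the dg category of complexes over $k$, and $\Fun$ for categories of continuous (colimit-preserving) $k$-linear functors.

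Gradings are cohomological. Limits, colimits and tensor products are derived. We write $\HHom$ for the complex of morphisms, $\Hom$ for its $\H^0$, and $(-)^{\vee}$ for duals.

\tableofcontents

\section{Tannakian dg categories}\label{tannsn}

\subsection{Quasi-lisse sheaves}

The following is a variant of the notion of gentle Tannakian category from \cite[\S 1.7]{AGK1}.

\begin{definition}\label{tanndef}
A \emph{Tannakian dg category} is a symmetric monoidal dg category $\cQ$, equipped with a $t$-structure and a continuous symmetric monoidal functor $\omega\co \cQ\to \Vect$, such that:
\begin{enumerate}
\item $\omega$ is $t$-exact and conservative, and the $t$-structure is left complete, i.e.\ $\cQ\simeq \varprojlim_m \cQ^{\ge -m}$;
\item the \emph{lisse} objects, meaning those $L$ with $\H^*\omega L$ finite-dimensional, are dualisable, and every object of the heart is the filtered union of its lisse subobjects;
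\item the functor $\Gamma:=\HHom(\one,-)$ is continuous, and sends $\cQ^{\le 0}$ to $\Vect^{\le c}$ for some integer $c$.
\end{enumerate}
Say that $\cQ$ is \emph{Hom-finite} if $\H^*\Gamma(L)$ is finite-dimensional for all lisse $L$.
\end{definition}

By (1), tensor products and filtered colimits in $\cQ$ are $t$-exact, and $M\simeq \varinjlim_m\tau^{\le m}M$ for all $M$. Classical Tannaka duality \cite[Theorem 2.11]{DM} identifies the heart with the category $\Rep(G)$ of all representations of an affine group scheme $G$.

\begin{definition}
Write $\cQ_0\subset \cQ$ for the full stable subcategory generated under colimits by the lisse objects.
\end{definition}

Lisse objects are compact, since they are dualisable and $\one$ is compact. Thus $\cQ_0$ is the ind-completion of the category of lisse objects, and it is rigid in the sense of \cite[Ch.~1, \S 9]{GR}. It contains the heart, and hence every object which is bounded below.

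\begin{definition}
Say that $\cQ$ is \emph{duality-adapted} if the pairing $(M,N)\mapsto \Gamma(M\ten N)$ is the counit of a self-duality. Equivalently, $\cQ$ is dualisable and the functor
\[
 \Psi\co \cQ\to \Fun(\cQ,\Vect),\qquad M\mapsto \Gamma(M\ten -)
\]
is an equivalence.
\end{definition}

\begin{example}\label{qlisseex}
Let $X$ be a connected smooth variety of dimension $d$ over an algebraically closed field. Fix one of the sheaf theories of \cite[\S 1.1]{AGK1}: constructible sheaves in the classical topology, holonomic or regular holonomic $D$-modules, or $\ell$-adic sheaves.

Give $\QLisse(X)$ the tensor product whose unit is the constant sheaf, and the $t$-structure whose heart contains the local systems. Let $\omega$ be the stalk at a closed point. The $t$-structure is left complete by \cite[\S 1.2]{AGK1}. The usual finiteness theorems for cohomology then make $\QLisse(X)$ a Hom-finite Tannakian dg category, with $c=2d$ and $\cQ_0=\IndLisse(X)$. Since $X$ is smooth, the pairing above is the Verdier pairing up to a shift.
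\end{example}

\subsection{The universal cover}

\begin{definition}
Write $R\in\cQ$ for the regular representation $O(G)$, a commutative algebra in the heart, and set $E:=\Gamma(R)$. The \emph{universal cover} of $\cQ$ is $\tQ:=\Mod_R(\cQ)$, with the functor
\[
 \tom(M):=k\ten_{O(G)}\omega(M)
\]
given by the identity of $G$. Write $u\co \tQ\to\cQ$ for the forgetful functor. Say that $\cQ$ is \emph{simply connected} if $G=1$.
\end{definition}

Since $R$ is injective in $\Rep(G)$, we have $\H^1E=0$. Also $\H^0E=k$, and $\H^iE=0$ for $i\notin[0,c]$.

\begin{lemma}\label{coverlemma}
The pair $(\tQ,\tom)$ is a simply connected Tannakian dg category. Its unit has endomorphism algebra $E$, and $\tQ_0=\Mod_R(\cQ_0)$.
\end{lemma}
\begin{proof}
Because $R\ten-$ is $t$-exact, there is a $t$-structure on $\tQ$ for which $u$ is $t$-exact. It is left complete, since $u$ is conservative and preserves limits.

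By the fundamental theorem of Hopf modules, every $R$-module in $\Rep(G)$ has the form $R\ten V$ for a vector space $V$. So for $M\in\tQ$, the cohomology modules of $\omega(M)$ are free over $O(G)$. The complex $\omega(M)$ therefore splits as their direct sum, giving $\H^i\tom M\cong k\ten_{O(G)}\H^i\omega M$. Thus $\tom$ is $t$-exact and conservative, and it identifies the heart of $\tQ$ with vector spaces.

Lisse objects of $\tQ$ are finite extensions of shifts of $R$, so are dualisable. Condition (3) holds because $\HHom_{\tQ}(R,-)=\Gamma u$. Finally, $\tQ_0$ and $\Mod_R(\cQ_0)$ are both the full subcategory generated by $R$, since $R\ten L$ is a sum of copies of $R$ for each $L$ in the heart.
\end{proof}

\subsection{Descent}

In this subsection, $\cQ$ is Hom-finite. The first lemma says that $R$ is descendable in the sense of \cite[\S 3]{Mat}.

\begin{lemma}\label{desclemma}
The unit $\one$ lies in the thick subcategory of $\cQ$ generated by the objects $R\ten Y$, for $Y$ in the heart.
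\end{lemma}
\begin{proof}
Let $Y$ be in the heart, with lisse subobjects $Y_i$. Hom-finiteness gives
\[
 \HHom(Y,\one)\simeq \varprojlim_i\Gamma(Y_i^{\vee})\simeq \bigl(\varinjlim_i \Gamma(Y_i^{\vee})^{\vee}\bigr)^{\vee},
\]
so this complex has no cohomology above degree $c$.

The fibre of $\one\to R$ is $J=(R/\one)[-1]$. Taking $Y=(R/\one)^{\ten c+1}$ shows that the map $J^{\ten c+1}\to\one$ is null. Hence $\one$ is a retract of its cone, which is an iterated extension of the objects $R\ten J^{\ten i}$ for $0\le i\le c$.
\end{proof}

For a $\cQ_0$-module category $\cM$, write $\cM_R:=\Mod_R(\cM)\simeq \tQ_0\ten_{\cQ_0}\cM$.

\begin{lemma}\label{conslemma}
A morphism $\Phi\co\cM\to\cN$ of $\cQ_0$-module categories is an equivalence if and only if $\Phi_R\co\cM_R\to\cN_R$ is an equivalence.
\end{lemma}
\begin{proof}
Assume that $\Phi_R$ is an equivalence. By Lemma \ref{desclemma}, the objects underlying $R$-modules generate $\cM$ and $\cN$ as thick subcategories. For $M\in\cM$ and $N\in\cM_R$, we have $\HHom(M,uN)\simeq\HHom_R(R\ten M,N)$, so $\Phi$ induces an isomorphism on this complex. Thus $\Phi$ is fully faithful. Its essential image is thick and contains all objects underlying $R$-modules, so it is the whole of $\cN$. The converse is clear.
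\end{proof}

\begin{proposition}\label{descprop}
Each of the following properties holds for $\cQ$ if and only if it holds for $\tQ$: being generated by lisse objects; being dualisable; being duality-adapted.
\end{proposition}
\begin{proof}
For the first property, apply Lemma \ref{conslemma} to the inclusion $\cQ_0\to\cQ$.

For the others, we use two facts about a module $\cM$ over a rigid symmetric monoidal dg category $\cA$, from \cite[Ch.~1, \S 9]{GR}. Write $\cM^*:=\Fun_{\cA}(\cM,\cA)$. First, composition with $\HHom(\one,-)$ gives an equivalence $\cM^*\simeq\Fun(\cM,\Vect)$. Secondly, $\cM$ is dualisable if and only if it is dualisable over $\cA$, which means that
\[
 \alpha\co \cM^*\ten_{\cA}\cM\to\Fun_{\cA}(\cM,\cM)
\]
is an equivalence.

We apply these to the $\cQ_0$-module $\cQ$ and the $\tQ_0$-module $\tQ$. For $\cQ_0$-modules $\cM,\cN$, we have
\[
 \Fun_{\cQ_0}(\cM,\cN)_R\simeq\Fun_{\cQ_0}(\cM,\cN_R)\simeq\Fun_{\tQ_0}(\cM_R,\cN_R).
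\]
So $(-)_R$ takes the functor $\alpha$ for $\cQ$ to the functor $\alpha$ for $\tQ$, and Lemma \ref{conslemma} deals with dualisability.

The right adjoint $\pi\co\cQ\to\cQ_0$ of the inclusion is continuous, because the inclusion preserves compact objects. It is $\cQ_0$-linear by rigidity. Under the equivalence $\cQ^*\simeq\Fun(\cQ,\Vect)$, the functor $\Psi$ becomes the $\cQ_0$-linear functor $M\mapsto\pi(M\ten-)$. Since $\pi_R$ is right adjoint to $\tQ_0\to\tQ$, the functor $\Psi_R$ is the corresponding functor for $\tQ$. Lemma \ref{conslemma} now applies once more.
\end{proof}

\section{The tilting module}\label{tiltsn}

Throughout this section, $\cQ$ is a simply connected Tannakian dg category, not necessarily Hom-finite. Its heart consists of the objects $\one\ten V$ for vector spaces $V$, and $E=\Gamma(\one)$. For $M$ bounded below, truncations give a natural convergent spectral sequence
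\begin{equation}\label{ss}
 \mathrm{E}_2^{pq}=\H^pE\ten\H^q\omega M\implies \H^{p+q}\Gamma(M).
\end{equation}

\subsection{The Tannakian coalgebra}

The unit is a compact generator of $\cQ_0$, so $\Gamma$ identifies $\cQ_0$ with the dg category $\cD(E)$ of $E$-modules. We represent $E$ by its minimal Sullivan model \cite[\S 12]{FHT2}. This is a free graded-commutative algebra $\Lambda W$ with $W=W^{\ge2}$ and $dW\subset\Lambda^{\ge2}W$. If $\H^*E$ is finite-dimensional, then $W$ is finite-dimensional in each degree. There is only one augmentation $\Lambda W\to k$, and $\omega$ restricts to $k\ten_E-$ on $\cQ_0$.

For the one-object dg category $E$ with this fibre functor, the Tannakian dual of \cite{Pri} is the bar construction $C=k\ten_Ek$. The tilting module of \cite[\S 1.2.3]{Pri} is the bar resolution of $k$. By \cite[Corollary 2.12]{Pri}, $\cQ_0$ is the derived category of $C$-comodules, with the tilting module corresponding to $C$. We need only the following part of this picture.

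\begin{definition}
The \emph{tilting module} $T\in\cQ_0$ is the object given by the $E$-module $k$. Thus $\Gamma(T)=k$ and $\omega(T)=C$, and
\begin{equation}\label{Trep}
 \HHom(M,T)\simeq\omega(M)^{\vee}\qquad\text{for } M\in\cQ_0.
\end{equation}
\end{definition}

\begin{definition}
Write $\cF^+\subset\cQ^{\ge0}$ and $\cF^-\subset\cQ^{\le0}$ for the full subcategories on the objects $M$ with $\H^i\omega M$ finite-dimensional for every $i$. A \emph{piece} of $T$ is a morphism $\eps\co F\to T$ with $F\in\cF^+$ and $\H^*\omega(\eps)$ injective.
\end{definition}

Say that a graded subspace $W_1\subset W$ is \emph{closed} if $dW_1\subset\Lambda W_1$. In that case, set $T(W_1):=E\ten_{\Lambda W_1}k\in\cQ_0$. The following standard computation is proved in the appendix.

\begin{lemma}\label{barlemma}
For closed $W_1$, the map $\H^*\omega T(W_1)\to\H^*C$ is isomorphic to the inclusion $\Lambda(W_1[1])\subset\Lambda(W[1])$.
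\end{lemma}

\begin{corollary}\label{piececor}
If $\H^*E$ is finite-dimensional, then $T\in\cF^+$. If $\H^{>0}E\ne0$, then $T$ has a piece $F$ with $\H^q\omega F\ne0$ for infinitely many $q$.
\end{corollary}
\begin{proof}
The first statement holds because $W[1]$ lies in positive degrees and is finite-dimensional in each.

If $W$ were concentrated in even degrees, then $d$ would vanish and $\H^*E$ would be a polynomial ring. As $\H^*E$ is bounded, this would force $W=0$. So if $\H^{>0}E\ne0$, there is a non-zero $w\in W$ of odd degree. By induction on degree, every element of $W$ lies in a finite-dimensional closed subspace. Choose such a subspace $W_1$ containing $w$, and take $F=T(W_1)$. The element $w$ gives a polynomial generator of $\Lambda(W_1[1])$.
\end{proof}

\subsection{Preduals}

We now extend the preduals of \cite[\S 1.2.4]{Pri} from compact objects to $\cF^+$. The extension takes values outside $\cQ_0$, and it is here that left completeness enters.

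\begin{definition}
The \emph{predual} of $F\in\cF^+$ is $F':=\varprojlim_m(\tau^{\le m}F)^{\vee}\in\cQ$.
\end{definition}

\begin{lemma}\label{preduallemma}
The predual is an anti-equivalence from $\cF^+$ to $\cF^-$. For $F\in\cF^+$ and vector spaces $V$, there are natural isomorphisms
\[
 \omega(F')\simeq\omega(F)^{\vee},\qquad \HHom(F',\one\ten V)\simeq\Gamma(F)\ten V,\qquad \Gamma(F')\simeq\HHom(F,\one).
\]
\end{lemma}
\begin{proof}
Duality exchanges the lisse objects of $\cQ^{[0,m]}$ with those of $\cQ^{[-m,0]}$, compatibly with truncation. The limits of these categories over $m$ are $\cF^+$ and, by left completeness, $\cF^-$. This gives the anti-equivalence. It also gives $\tau^{\ge-m}F'\simeq(\tau^{\le m}F)^{\vee}$, and hence the first isomorphism.

The complex $\HHom(\tau^{<-m}F',\one\ten V)$ lies in degrees greater than $m$. Therefore
\[
 \HHom(F',\one\ten V)\simeq\varinjlim_m\HHom((\tau^{\le m}F)^{\vee},\one\ten V)\simeq\varinjlim_m\Gamma(\tau^{\le m}F)\ten V,
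\]
which gives the second. The third holds because $\Gamma$ preserves limits.
\end{proof}

Combining this with \eqref{Trep} gives a natural bijection
\[
 \Hom(F,T)\cong\H^0\omega(F'),\qquad \eps\mapsto x_{\eps},
\]
for $F\in\cF^+$. The next lemma says that these preduals suffice to detect all of $\omega$.

\begin{lemma}\label{hitlemma}
For any $N\in\cQ$ and $y\in\H^0\omega N$, there is a morphism $P\to N$ with $P\in\cF^-$ and with $y$ in the image of $\H^0\omega P$.
\end{lemma}
\begin{proof}
We may replace $N$ with $\tau^{\le0}N$. Set $N_m:=\tau^{\ge-m}N$. We construct compatible morphisms $P_m\to N_m$, with $P_m\in\cQ^{[-m,0]}$ lisse. To start, take the map $P_0=\one\to N_0$ given by $y$.

The object $N_{m+1}$ is the fibre of a map $N_m\to\one\ten V[m+2]$, where $V=\H^{-m-1}\omega N$. Since $P_m$ is compact, the composite $P_m\to\one\ten V[m+2]$ factors through $\one\ten V_0[m+2]$ for some finite-dimensional $V_0\subset V$. Let $P_{m+1}$ be the fibre of the resulting map $P_m\to\one\ten V_0[m+2]$. It maps to $N_{m+1}$ over $P_m\to N_m$, and $\tau^{\ge-m}P_{m+1}\simeq P_m$. By left completeness, $P:=\varprojlim_mP_m$ has the required properties.
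\end{proof}

\begin{proposition}\label{cyclicprop}
Let $\eps\co F\to T$ be a piece, and let $f\co N\to F'$ be any morphism in $\cQ$ with $x_{\eps}$ in the image of $\H^0\omega(f)$. Then there is a morphism $g\co F\to F_1$ in $\cF^+$ such that $\H^*\omega(g)$ is injective and $g'\co F_1'\to F'$ factors through $f$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{hitlemma} to a preimage of $x_{\eps}$. By Lemma \ref{preduallemma}, the resulting composite $P\to N\to F'$ has the form $g'\co F_1'\to F'$. Some class in $\H^0\omega(F_1')$ maps to $x_{\eps}$, and it equals $x_{\eps_1}$ for a morphism $\eps_1\co F_1\to T$. Naturality gives $\eps_1g=\eps$. Since $\H^*\omega(\eps)$ is injective, so is $\H^*\omega(g)$.
\end{proof}

\section{Duality}\label{dualsn}

\subsection{The finite case}

In this subsection, $\cQ$ is simply connected and $\H^*E$ is finite-dimensional, with top degree $e$. By Corollary \ref{piececor}, the predual $T'$ is defined. The results below extend the analysis of $\bP^1$ in \cite[\S E.2.6]{AGK1}.

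\begin{proposition}\label{corepprop}
There is an isomorphism $\HHom(T',-)\simeq\omega$. In particular, $\omega$ preserves limits, and $T'$ is a compact generator of $\cQ$.
\end{proposition}
\begin{proof}
The class $x_{\id}\in\H^0\omega(T')$ defines a natural transformation $\theta\co\HHom(T',-)\to\omega$. By Lemma \ref{preduallemma}, its value on $\one\ten V$ is a map $\Gamma(T)\ten V\to V$, natural in $V$. The space $\Gamma(T)=k$ is spanned by a non-zero morphism $\eta\co\one\to T$, and $\theta(\eta')=x_{\eta}\ne0$. Thus $\theta$ is an isomorphism on the heart, and hence on bounded objects.

Both functors are left $t$-exact, so $\theta$ is an isomorphism on objects which are bounded below. Both commute with limits of Postnikov towers, so $\theta$ is an isomorphism everywhere. The final statement follows because $\omega$ is continuous and conservative.
\end{proof}

The next lemma is a form of the relation between Gorenstein and Poincar\'e duality algebras in \cite{FHT1}. We regard the $E$-module $E^{\vee}$ as an object of $\cQ_0$.

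\begin{lemma}\label{gorlemma}
The following are equivalent:
\begin{enumerate}
\item $\H^*E$ is a Poincar\'e duality algebra;
\item $\HHom(T,\one)\simeq k[-e]$;
\item $\HHom(T,\one)$ has finite-dimensional cohomology;
\item $E^{\vee}$ is bounded for the $t$-structure of $\cQ$.
\end{enumerate}
\end{lemma}
\begin{proof}
Condition (1) is equivalent to the existence of an isomorphism $E^{\vee}\simeq E[e]$ of $E$-modules. We also have
\[
 \HHom(T,\one)\simeq\HHom_E(k,E^{\vee\vee})\simeq\omega(E^{\vee})^{\vee}.
\]
This gives (1)$\Rightarrow$(2)$\Rightarrow$(3)$\Rightarrow$(4).

Assume (4), and let $a\le b$ be the least and greatest degrees in which $\H^*\omega(E^{\vee})$ is non-zero. The corner terms $\mathrm{E}_2^{0,a}$ and $\mathrm{E}_2^{e,b}$ of \eqref{ss} survive. So the complex $E^{\vee}$ has non-zero cohomology in degrees $a$ and $b+e$. Since this cohomology lies in degrees $[-e,0]$, we have $a=b=-e$. Thus $E^{\vee}\simeq E\ten V[e]$ for a vector space $V$, and comparing dimensions gives $\dim V=1$.
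\end{proof}

\begin{proposition}\label{pdprop}
The category $\cQ$ is duality-adapted if and only if $\H^*E$ is a Poincar\'e duality algebra.
\end{proposition}
\begin{proof}
Set $B:=\EEnd(T')$. Then $B\simeq C^{\vee}$ has cohomology in degrees $\le0$, with $\H^0B=k$. By Proposition \ref{corepprop}, $\omega$ identifies $\cQ$ with the category of right $B$-modules, so $\cQ$ is dualisable. Moreover, $\phi\mapsto\phi(T')$ identifies $\Fun(\cQ,\Vect)$ with the category of left $B$-modules, and $\phi(M)\simeq\omega(M)\ten_B\phi(T')$.

Under this identification, $\Psi(T')$ is $N:=\Gamma(T'\ten T')$. This complex carries two commuting actions of $B$, one from each factor. For either action, we have
\[
 k\ten_BN\simeq\Gamma(T')\simeq\HHom(T,\one).
\]
If $\Psi$ is an equivalence, then $N$ is a compact $B$-module. So $k\ten_BN$ has finite-dimensional cohomology, and Lemma \ref{gorlemma} gives Poincar\'e duality.

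Conversely, assume Poincar\'e duality, so that $k\ten_BN\simeq k[-e]$. By Definition \ref{tanndef}(3), $N$ is bounded above. For a non-zero $B$-module which is bounded above, applying $k\ten_B-$ preserves the top cohomology group. Hence the top cohomology of $N$ is $\H^eN\cong k$; let $\nu$ be a generator. For either action, the cone of $\nu\co B[-e]\to N$ is bounded above and is killed by $k\ten_B-$, so it is zero.

Applied to the second action, this shows that $\Psi(T')$ is a compact generator, and that evaluation at $\nu$ is an isomorphism $\EEnd(\Psi T')\to N[e]$. Applied to the first action, it shows that the composite $B\to\EEnd(\Psi T')\to N[e]$ is an isomorphism. Thus $\Psi$ is an equivalence.
\end{proof}

\subsection{The obstruction}

\begin{proposition}\label{obsprop}
Let $\cQ$ be simply connected. Assume that $\H^nE$ is infinite-dimensional for some $n$, and that $\H^iE$ is finite-dimensional whenever $|i-n|\ge2$. Then $\cQ$ is not dualisable.
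\end{proposition}
\begin{proof}
By Corollary \ref{piececor}, there is a piece $\eps\co F\to T$ for which the set
\[
 S:=\{n+q~:~\H^q\omega F\ne0\}
\]
is infinite. Suppose that $\cQ$ is dualisable. By \cite[Proposition D.7.3.1]{SAG}, it is then a retract of a compactly generated dg category. This means that there are continuous functors $s\co\cQ\to\cC$ and $r\co\cC\to\cQ$, with $\cC$ compactly generated and $rs\simeq\id$.

Write $s(F')$ as a filtered colimit of compact objects. Then $F'$ is the colimit of their images under $r$. So there is a morphism $K\to s(F')$, with $K$ compact, such that the induced morphism $f\co r(K)\to F'$ has $x_{\eps}$ in the image of $\H^0\omega(f)$. Given any morphism $h\co F'\to\bigoplus_jY_j$, the composite $K\to\bigoplus_js(Y_j)$ factors through a finite subsum. Applying $r$ shows that
\begin{equation}\label{cpt}
 h_j\circ f=0\quad\text{for all but finitely many components $h_j$ of $h$.}
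\end{equation}

Let $g\co F\to F_1$ be the morphism which Proposition \ref{cyclicprop} associates to $f$. We claim that $\H^j\Gamma(F)\to\H^j\Gamma(F_1)$ is non-zero for every $j=n+q\in S$.

To see this, consider the spectral sequences \eqref{ss} for $F$ and $F_1$. In both, every term in a column $p$ with $|p-n|\ge2$ is finite-dimensional. Only finitely many differentials enter or leave the position $(n,q)$, and each connects it with one of those columns. Hence the permanent cycles have finite codimension in $\mathrm{E}_2^{n,q}(F)$, while the eventual boundaries in $\mathrm{E}_2^{n,q}(F_1)$ form a finite-dimensional space. On the other hand, the map
\[
 \H^nE\ten\H^q\omega F\to\H^nE\ten\H^q\omega F_1
\]
on $\mathrm{E}_2^{n,q}$ is injective, with infinite-dimensional source. The induced map on $\mathrm{E}_{\infty}^{n,q}$ therefore has infinite rank, which proves the claim.

By Lemma \ref{preduallemma}, the claim provides morphisms $h_j\co F'\to\one[j]$ for $j\in S$, with $h_j\circ g'\ne0$. Since $g'$ factors through $f$, we have $h_j\circ f\ne0$ for all $j\in S$. Finally, left completeness gives
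\[
 \bigoplus_{j\in S}\one[j]\simeq\varprojlim_m\bigoplus_{j\in S,\ j\le m}\one[j]\simeq\prod_{j\in S}\one[j].
\]
So the $h_j$ are the components of a single morphism from $F'$ to the direct sum. This contradicts \eqref{cpt}.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{mainthm}
Let $\cQ$ be a Hom-finite Tannakian dg category with Tannakian group $G$, and set $E=\Gamma(O(G))$.
\begin{enumerate}
\item We have $\cQ_0=\cQ$ if and only if $\H^{>0}E=0$.
\item If $\H^*E$ is finite-dimensional, then $\cQ$ is dualisable. It is then duality-adapted if and only if $\H^*E$ is a Poincar\'e duality algebra.
\item If $\H^nE$ is infinite-dimensional for some $n$, and $\H^iE$ is finite-dimensional whenever $|i-n|\ge2$, then $\cQ$ is not dualisable.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{coverlemma} and Proposition \ref{descprop}, it suffices to prove the corresponding statements for a simply connected Tannakian dg category $\cQ$, not necessarily Hom-finite. Part (2) is then given by Propositions \ref{corepprop} and \ref{pdprop}, and part (3) by Proposition \ref{obsprop}.

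For (1), if $\H^{>0}E=0$ then $T'=\one$, which generates $\cQ$ by Proposition \ref{corepprop}. Otherwise, Corollary \ref{piececor} gives a piece $\eps\co F\to T$ with $\H^*\omega F$ infinite-dimensional. Suppose that $F'\in\cQ_0$. Then $F'$ is a filtered colimit of lisse objects, so $x_{\eps}$ lies in the image of $\H^0\omega(f)$ for some $f\co N\to F'$ with $N$ lisse. By Proposition \ref{cyclicprop}, $\H^*\omega N\to\H^*\omega(F')$ is surjective. This is impossible, as $\H^*\omega N$ is finite-dimensional.
\end{proof}

\begin{remark}
Resolving by sums of copies of $O(G)$ shows that $\H^{>0}E=0$ if and only if $\H^*(G,V)\to\H^*\Gamma(V)$ is an isomorphism for every representation $V$. For $\QLisse(X)$, this says that $X$ is a categorical $K(\pi,1)$ in the sense of \cite{AGK1}.
\end{remark}

From now on, $X$ is a connected smooth variety, and $\cQ=\QLisse(X)$ in any of the sheaf theories of Example \ref{qlisseex}.

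\begin{corollary}\label{propercor}
If $X$ is proper and $\H^*(X,O(G))$ is finite-dimensional, then $\QLisse(X)$ is duality-adapted.
\end{corollary}
\begin{proof}
By Theorem \ref{mainthm} and Lemma \ref{gorlemma}, it suffices to show that $E^{\vee}$ is bounded for the $t$-structure of $\tQ$.

Poincar\'e duality on $X$ gives $\HHom(M,\one)\simeq\Gamma(M)^{\vee}[-2d]$, naturally in lisse objects $M$ and hence in $M\in\cQ_0$. Let $u^!$ be the right adjoint of $u\co\tQ\to\cQ$. Taking $M=R$ gives an isomorphism of $E$-modules
\[
 \HHom_{\tQ}(R,u^!\one)\simeq\HHom_{\cQ}(R,\one)\simeq E^{\vee}[-2d].
\]
Bounded objects of $\tQ$ lie in $\tQ_0=\cD(E)$. So it is enough to show that $u^!\one$ is bounded. By Lemma \ref{desclemma}, this will follow if $uu^!(R\ten Y)$ is bounded for every $Y$ in the heart.

The functor $uu^!$ is internal Hom out of $R$. Writing $R$ as the union of its lisse subobjects $R_i$, we get
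\[
 uu^!(R\ten Y)\simeq\varprojlim_iR\ten R_i^{\vee}\ten Y.
\]
The right-hand side is a limit of free $R$-modules, so it underlies an object of $\tQ$. By Proposition \ref{corepprop}, $\tom$ preserves limits, so it sends this object to
\[
 \varprojlim_i\omega(R_i)^{\vee}\ten\omega(Y)\simeq\HHom_k(O(G),\omega Y).
\]
This complex is concentrated in degree $0$, as required.
\end{proof}

\subsection{Example: surfaces}

\begin{corollary}\label{surfacecor}
Let $X$ be a connected smooth surface, or a connected smooth affine threefold.
\begin{enumerate}
\item $\QLisse(X)$ is dualisable if and only if $\H^*(X,O(G))$ is finite-dimensional.
\item $\QLisse(X)$ is duality-adapted if and only if $\H^*(X,O(G))$ is a finite-dimensional Poincar\'e duality algebra.
\end{enumerate}
For proper surfaces, these four conditions are all equivalent.
\end{corollary}
\begin{proof}
We first check that $\H^iE$ is finite-dimensional for $i\notin\{2,3\}$. We know this for $i\le1$. For affine threefolds, Artin vanishing deals with $i\ge4$.

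For surfaces, only $i=4$ remains. By Poincar\'e duality, $\H^4(X,L)$ vanishes if $X$ is not proper, and is the space of coinvariants $L_G$ if $X$ is proper. So $(\H^4E)^{\vee}$ is either zero or the space of invariant linear functionals on $O(G)$. The latter has dimension at most $1$, by uniqueness of integrals for Hopf algebras \cite{Sul}.

If $\H^*E$ is infinite-dimensional, Theorem \ref{mainthm}(3) therefore applies with $n=2$ or $n=3$. The remaining statements follow from Theorem \ref{mainthm}(2) and Corollary \ref{propercor}.
\end{proof}

\begin{corollary}\label{blowupcor}
Let $X$ be a connected smooth surface with $\H^1(X,k)\ne0$, or more generally with $G$ infinite. If $X$ contains a curve $Z\cong\bP^1$ with $Z^2\ne0$, then $\QLisse(X)$ is not dualisable. This applies in particular to the blow-up of an abelian surface at a point.
\end{corollary}
\begin{proof}
We have $\H^1(X,k)\cong\Hom(G,\mathbb{G}_a)$, so $G$ is infinite when this group is non-zero. Thus $O(G)$ is infinite-dimensional.

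Every local system on $Z$ is constant. The composite of the Gysin and restriction maps
\[
 O(G)\cong\H^0(Z,O(G))\to\H^2(X,O(G))\to\H^2(Z,O(G))
\]
is cup product with the first Chern class of the normal bundle. It is an isomorphism because $Z^2\ne0$. So $\H^2E$ is infinite-dimensional, and Corollary \ref{surfacecor} applies.
\end{proof}

\begin{remark}
In these examples, $\QLisse(X)$ is not compactly generated. Nor does the inclusion $\QLisse(X)\to\Shv(X)$ have a continuous right adjoint, since this would make $\QLisse(X)$ a retract of a compactly generated category.
\end{remark}

\begin{example}
An elliptic curve $Y$ is a categorical $K(\pi,1)$ by \cite{AGK1}. For $X=Y\times\bP^1$, we therefore have $\H^*E\cong\H^*(\bP^1)$, so $\QLisse(X)$ is duality-adapted. After blowing up a point, it is not even dualisable. Thus neither property is a birational invariant.
\end{example}

\begin{example}
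The two properties differ for open varieties. In the Betti setting, let $X$ be the blow-up of the complex affine plane at two points. It is homotopy equivalent to $S^2\vee S^2$. So $G=1$, and $\H^*E$ is finite-dimensional without satisfying Poincar\'e duality. Hence $\QLisse(X)$ is compactly generated, by Proposition \ref{corepprop}, but is not duality-adapted.
\end{example}

\subsection{Example: higher dimensions}

Every proper $X$ with $G$ finite is covered by Corollary \ref{propercor}. In the other direction, for any connected smooth $Y$, the pullback functors along $X\times\{y\}\to X\times Y\to X$ make $\QLisse(X)$ a retract of $\QLisse(X\times Y)$. Retracts of dualisable dg categories are dualisable. So Corollary \ref{blowupcor} gives non-dualisable examples which are projective of any dimension $\ge2$, in each sheaf theory. The next example shows that rational curves are not needed.

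\begin{example}\label{ampleex}
Work in the Betti setting. Let $X$ be a smooth ample divisor in a complex abelian variety $A$, with $n=\dim X\ge2$. Then $X$ has ample canonical bundle, and $\pi:=\pi_1(X)=\pi_1(A)$ is a lattice.

The ring $O(G)$ consists of the locally finite functions on $\pi$. As a $k[\pi]$-module, it is the direct sum of the injective hulls $I_{\chi}$ of the characters $\chi$ of $\pi$. Since $A$ is aspherical, $\H^i(A,I_{\chi})=0$ unless $i=0$ and $\chi=1$. The Lefschetz hyperplane theorem gives
\[
 \H^i(X,I_{\chi})\cong\H^i(A,I_{\chi})\ \text{ for } i<n,\qquad \H^i(X,I_{\chi})\cong\H^{i+2}(A,I_{\chi})\ \text{ for } i>n.
\]
Thus $\H^iE=0$ for $i\ne0,n$.

Suppose that $\H^n(X,I_{\chi})=0$ for some $\chi\ne1$, so that $\Gamma(I_{\chi})\simeq0$. The Koszul complex is a finite resolution of $\chi$ by sums of copies of $I_{\chi}$, so $\Gamma(\chi)\simeq0$. But the Euler characteristic of $\Gamma(\chi)$ is that of $X$, namely $(-1)^nX^{n+1}\ne0$. Hence every non-trivial character contributes to $\H^nE$, which is therefore infinite-dimensional. By Theorem \ref{mainthm}(3), $\QLisse(X)$ is not dualisable.
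\end{example}

\appendix

\section{A minimal model for the tilting module}

We replace the bar resolution with the acyclic closure familiar from rational homotopy theory (cf.\ \cite{FHT2}). The argument is included because $W$ need not have finite type.

\begin{proof}[Proof of Lemma \ref{barlemma}]
Choose a well-ordered homogeneous basis $(w_i)$ of $W$, consisting of a basis of $W_1$ ordered by degree, followed by a basis of a complement ordered by degree. Then $dw_i\in\Lambda W_{<i}$, where $W_{<i}$ is the span of the earlier basis elements. Take variables $\bar{w}_i$ of degree $\deg w_i-1$, and set
\[
 K_i:=\Lambda W_{<i}\ten\Lambda\bar{W}_{<i}.
\]
Write $\m K_i$ for the ideal generated by $W_{<i}$, and $\m^2K_i$ for its square.

We inductively extend the differential of $\Lambda W_{<i}$ to $K_i$, in such a way that $K_i\to k$ is a quasi-isomorphism and
\[
 d\bar{w}_j=w_j-a_j\quad\text{with } a_j\in\m K_j,\qquad\text{for all } j<i.
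\]
At limit ordinals, we take unions.

Given $K_i$, the cocycle $dw_i$ equals $da$ for some $a\in K_i$ of positive degree. Write $a=a_0+a_+$, with $a_0\in\Lambda\bar{W}_{<i}$ and $a_+\in\m K_i$. Both $dw_i$ and $da_+$ lie in $\m^2K_i$, so $da_0$ does too. Suppose that $a_0\ne0$, and let $\bar{w}_j$ be the last variable occurring in it. Then the coefficient of $w_j$ in $da_0$ modulo $\m^2K_i$ is $\pm\partial a_0/\partial\bar{w}_j$. This is non-zero in characteristic $0$, which is a contradiction. So $a\in\m K_i$, and we set $a_i:=a$. Then
\[
 K_{i+1}\cong K_i\ten\Lambda(\bar{w}_i,d\bar{w}_i)
\]
is again quasi-isomorphic to $k$.

The result is a semifree resolution $\Lambda W\ten\Lambda\bar{W}$ of $k$ over $\Lambda W$, extending a semifree resolution $\Lambda W_1\ten\Lambda\bar{W}_1$ of $k$ over $\Lambda W_1$. The map $T(W_1)\to T$ is therefore represented by the inclusion $\Lambda W\ten\Lambda\bar{W}_1\subset\Lambda W\ten\Lambda\bar{W}$. Applying $k\ten_{\Lambda W}-$ gives the inclusion $\Lambda\bar{W}_1\subset\Lambda\bar{W}$ of complexes with zero differential.
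\end{proof}

\end{document}
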